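\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}

\begin{document}

\title[Uncentered parabolic maximal functions]{Two-weight inequalities for uncentered parabolic maximal functions and the role of the time lag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the two-weight parabolic Muckenhoupt condition implies the weak $(q,r)$ inequality for the uncentered parabolic fractional maximal operator, answering a question of Cruz-Uribe and Myyryl\"ainen. At time lag zero the condition is necessary and sufficient. At a positive lag it is not sufficient, but the condition with any smaller lag is. For $q<r$ we characterize both the weak and the strong-type inequality at every lag. We also obtain Fefferman--Stein inequalities and Sawyer-type theorems, and show that at lag zero the one-weight Muckenhoupt condition does not imply the strong-type inequality.
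\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two-weight inequalities for uncentered parabolic maximal operators. We begin with the classical and one-sided results that motivate the problem. Muckenhoupt~\cite{Mu} characterized the weak $(q,q)$ inequality for the Hardy--Littlewood maximal operator by the two-weight $A_q$ condition, and Fefferman and Stein~\cite{FS} treated the pairs $(w,Mw)$. Sawyer~\cite{S82} characterized the strong $(q,r)$ inequality for fractional maximal operators by testing conditions. When $q<r$, Wheeden~\cite{Wh} showed that a Muckenhoupt condition with tails can be used instead.

\medskip

One-sided operators on the line have a parallel theory~\cite{S86,MT}, which extends only in part to higher dimensions. For
\begin{equation}\label{eq:orthant}
\sup_{h>0}h^{-m}\int_{x+[0,h]^m}|f|,\qquad x\in\R^m,
\end{equation}
Forzani, Mart\'{\i}n-Reyes and Ombrosi~\cite{FMO} proved that the natural Muckenhoupt condition characterizes the weak $(q,q)$ inequality when $m=2$. Wang~\cite{Wa} recently disproved this for $m\ge3$ and $q>1$; he also reports a counterexample of Ombrosi and Nazarov for $m=3$ and $q=1$.

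\medskip

The parabolic theory was introduced by Kinnunen and Saari~\cite{KS}. It uses rectangles $R\subset\R^{n+1}$ in which time scales as the $p$-th power of space, and their lower and upper parts $R^\mp(\gamma)$ with time lag $0\le\gamma<1$; see Section~\ref{sec:def}. For $0\le\alpha<1$ the uncentered fractional maximal operator is
\[
M^{\gamma+}_\alpha f(z)=\sup_{R^-(\gamma)\ni z}|R^+(\gamma)|^{\alpha-1}\int_{R^+(\gamma)}|f|.
\]
In the centered operator $M^{\gamma+}_{\alpha,c}$, the point $z$ must be the center of $R^-(\gamma)$. Given weights $w,v$ and $1\le q\le r<\infty$, let $\W(\gamma)$ and $\N(\gamma)$ be the best constants in
\begin{align}
\sup_{\lambda>0}\lambda\, w^r(\{M^{\gamma+}_\alpha f>\lambda\})^{1/r}&\le C\|fv\|_q,\label{eq:weak}\\
\|w\,M^{\gamma+}_\alpha f\|_r&\le C\|fv\|_q,\label{eq:strong}
\end{align}
respectively. The class $A^+_{q,r,\alpha}(\gamma)$ consists of the pairs with
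\[
[(w,v)]_{A^+_{q,r,\alpha}(\gamma)}=\sup_R|R^+(\gamma)|^{\alpha-1}\|w\chi_{R^-(\gamma)}\|_r\|v^{-1}\chi_{R^+(\gamma)}\|_{q'}<\infty .
\]
When $\alpha=\frac1q-\frac1r$ we write $A^+_{q,r}(\gamma)$. This condition is necessary for \eqref{eq:weak}, and it becomes weaker as $\gamma$ increases.

For one weight, $p>1$ and $\gamma>0$, the class $A^+_{q,r}(\gamma)$ characterizes \eqref{eq:weak}, and also \eqref{eq:strong} if $q>1$; see~\cite{KM,KYYZ}. For two weights, Cruz-Uribe and Myyryl\"ainen~\cite{CM} proved that $A^+_{q,r}(\gamma)$ implies the weak-type inequality for the centered operator, and asked whether it implies \eqref{eq:weak}. Kong, Yang, Yuan and Zhu~\cite{KYYZ} obtained \eqref{eq:weak} for positive lag under an additional assumption on the weights, which makes the class independent of the lag.

Our first two theorems answer this question for all values of the parameters. At lag zero the answer is affirmative, and no relation between $\alpha$, $q$ and $r$ is needed.

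\begin{theorem}\label{thm:zero}
Let $1\le q\le r<\infty$ and $0\le\alpha<1$. Then
\[
[(w,v)]_{A^+_{q,r,\alpha}(0)}\le\W(0)\le C(n,p)\,[(w,v)]_{A^+_{q,r,\alpha}(0)} .
\]
\end{theorem}

At a positive lag the answer is negative, but an arbitrarily small change of lag restores the inequality.

\begin{theorem}\label{thm:lag}
Let $0<\gamma<1$, $1\le q\le r<\infty$ and $\alpha=\frac1q-\frac1r$.
\begin{enumerate}
\item[(a)] If $0\le\beta<\gamma$, then $\W(\gamma)\le C[(w,v)]_{A^+_{q,r}(\beta)}$ with $C=C(n,p,q,r,\beta,\gamma)$. If $q<r$, the least such $C$ is comparable to $(\gamma-\beta)^{-1/r}$, uniformly in $\beta$.
\item[(b)] There is a pair $(w,v)\in A^+_{q,r}(\gamma)$, with $w\le1$ and $0<v\le1$, for which $\W(\gamma)=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus $A^+_{q,r}(\beta)$ implies \eqref{eq:weak} exactly when $\beta<\gamma$ or $\beta=\gamma=0$. In particular, the additional assumption in~\cite{KYYZ} cannot be removed. By Lemma~\ref{lem:centered}, part (a) gives the weak-type inequality for $M^{\gamma+}_{\alpha,c}$ under $A^+_{q,r}(\beta)$ for every $\beta<\min\{1,2^{p-2}(1+3\gamma)\}$. The case $\beta=\gamma$ is \cite[Theorem~1.1]{CM}; for $p\ge2$, every $\beta<1$ is allowed. When $n=p=1$, $q=r$ and $\alpha=0$, Theorem~\ref{thm:zero} can be deduced from~\cite{FMO}.
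\end{remark}

For $q<r$ we can identify the condition that replaces $A^+_{q,r}(\gamma)$. Given a parabolic rectangle $S$ and $l>0$, put
\begin{align*}
\Gamma(S,l)&=\bigcup\{R^-(\gamma):S^+(\gamma)\subset R^+(\gamma),\ l(R)<l\},\\
K_S(z)&=\sup\{|R^+(\gamma)|^{\alpha-1}:S^+(\gamma)\subset R^+(\gamma),\ z\in R^-(\gamma)\},
\end{align*}
where $l(R)$ is the sidelength and $\sup\emptyset=0$. For small $S$ and $\gamma>0$, the set $\Gamma(S,l)$ is roughly a truncated backward paraboloid.

\begin{theorem}\label{thm:char}
Let $1\le q<r<\infty$ and $0\le\alpha,\gamma<1$. With constants independent of the weights,
\begin{align*}
\W(\gamma)&\approx\sup_{S,\,l}\ l^{(n+p)(\alpha-1)}\|w\chi_{\Gamma(S,l)}\|_r\|v^{-1}\chi_{S^+(\gamma)}\|_{q'},\\
\N(\gamma)&\approx\sup_S\|wK_S\|_r\|v^{-1}\chi_{S^+(\gamma)}\|_{q'} .
\end{align*}
\end{theorem}

The weak-type theorems also decide whether the Fefferman--Stein inequalities of~\cite{CM} hold with the uncentered operator on the left. Here $M^{\gamma+}=M_0^{\gamma+}$, and $M^{\gamma-}$ is the same operator with time reversed.

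\begin{corollary}\label{cor:FS}
Let $0\le\beta<\gamma<1$ or $\beta=\gamma=0$, and let $1<q<\infty$. For every weight $w$,
\[
w(\{M^{\gamma+}f>\lambda\})\le\frac C\lambda\int|f|\,M^{\beta-}w,\qquad
\int(M^{\gamma+}f)^qw\le C_q\int|f|^qM^{\beta-}w .
\]
The first inequality is false if $\beta=\gamma>0$.
\end{corollary}

We turn to testing conditions. For $q>1$ let $\sigma=v^{-q'}$, and let $[(w,v)]_{S^+_{q,r,\alpha}(\beta)}$ be the best constant in
\[
\|w\chi_R\,M^{\beta+}_\alpha(\sigma\chi_{R^+(\beta)})\|_r\le C\sigma(R^+(\beta))^{1/q},
\]
where $R$ ranges over all parabolic rectangles. This constant is at most $\N(\beta)$. In \cite[Theorem~1.2]{CM} the condition with $\beta=0$ is shown to imply the strong-type inequality for the centered operator with lag zero, and the case of positive lag is left open.

\begin{theorem}\label{thm:sawyer}
Let $1<q\le r<\infty$ and $0\le\alpha,\gamma<1$.
\begin{enumerate}
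\item[(a)] If $0\le\beta<\gamma$, or if $\beta=\gamma=0$ and $q<r$, then $\N(\gamma)\le C[(w,v)]_{S^+_{q,r,\alpha}(\beta)}$.
\item[(b)] If $q<r$, then \eqref{eq:strong} holds if and only if it holds for the functions $\sigma\chi_{R^+(\gamma)}$, and the best constants are comparable.
\item[(c)] Let $q=r$, and suppose that $\gamma=0$ or $p>1$. There are pairs for which \eqref{eq:strong} holds with $C=1$ for all $f=\sigma\chi_E$, $E$ measurable, while $\N(\gamma)$ is arbitrarily large. If $\gamma>0$, then $\W(\gamma)$ is arbitrarily large as well.
\end{enumerate}
\end{theorem}

\begin{remark}
By (a) and Lemma~\ref{lem:centered}, $S^+_{q,r,\alpha}(\gamma)$ implies the strong-type inequality for $M^{\gamma+}_{\alpha,c}$ at every lag. Part (c) shows that Theorem~\ref{thm:char} does not extend to $q=r$. For $q=r$ we do not have a necessary and sufficient condition for \eqref{eq:strong}, nor for \eqref{eq:weak} at a fixed positive lag.
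\end{remark}

Our last result shows that the one-weight strong-type theorem requires a positive lag.

\begin{theorem}\label{thm:one}
Let $1<q\le r<\infty$, $\alpha=\frac1q-\frac1r$ and $a=\frac{n+p}{q'}+\frac pr$. For $w(x,t)=e^t(1+|x|)^a$, the pair $(w,w)$ belongs to $A^+_{q,r}(0)$ but not to $S^+_{q,r,\alpha}(0)$. Hence $\N(0)=\infty$.
\end{theorem}

\begin{remark}
For $n=p=1$ and $q=r$, the weight $w^q$ satisfies the condition of~\cite{FMO}, and yet the planar operator \eqref{eq:orthant} is unbounded on $L^q(w^q)$. This answers a question recorded in~\cite{KS}. For $p>1$ the centered operator is bounded with this weight, by Lemma~\ref{lem:centered} and~\cite{KM,KYYZ}. So the necessity statement in \cite[Theorem~1.2]{CM} should be read as a statement about the uncentered operator.
\end{remark}

Section~\ref{sec:def} contains the definitions and four geometric lemmas. In Section~\ref{sec:weak} we prove Theorems~\ref{thm:zero}, \ref{thm:char} and~\ref{thm:lag}, and Corollary~\ref{cor:FS}. The first proof uses a stopping time argument in place of the covering lemma of~\cite{FMO}. The second iterates the decomposition of Christ and Kiselev~\cite{CK}; a similar simplification for $q<r$ is known for the two-dimensional Hardy operator~\cite{SU}. Section~\ref{sec:strong} contains the proofs of Theorems~\ref{thm:sawyer} and~\ref{thm:one}.

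\section{Parabolic rectangles and Muckenhoupt classes}\label{sec:def}

Fix $1\le p<\infty$ and put $d=n+p$. We use the metric
\[
\rho((x,t),(x',s))=\max\{|x-x'|_\infty,|t-s|^{1/p}\}
\]
on $\R^{n+1}$. A \emph{box} is a product of $n+1$ bounded intervals. The \emph{parabolic rectangle} with center $(x,t)$ and sidelength $l=l(R)$ is $R=Q\times(t-l^p,t+l^p)$, where $Q$ is the open cube with center $x$ and side $l$. Its upper and lower parts are
\[
R^+(\gamma)=Q\times(t+\gamma l^p,t+l^p),\qquad R^-(\gamma)=Q\times(t-l^p,t-\gamma l^p),
\]
and $R^\pm=R^\pm(0)$. Thus $|R^\pm(\gamma)|=(1-\gamma)l^d$, and $R$ has $\rho$-diameter at most $2l$. Closed cubes would give the same operators and classes.

Weights are measurable functions with values in $[0,\infty]$. We write $w(E)=\int_Ew$ and set $0\cdot\infty=0$. Unspecified constants do not depend on the weights or on $f$. In proving upper bounds we may assume, by monotone convergence, that $f\ge0$ is bounded and compactly supported, with $\|fv\|_q<\infty$. We assume throughout that $v^{-1}\in L^{q'}_{\rm loc}$. The upper bounds in Section~\ref{sec:weak} extend to every $v$: apply them to $v+\varepsilon$ and let $\varepsilon\to0$.

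For an open box $B$ we have
\begin{equation}\label{eq:dual}
\sup\Big\{\int_Bf: f\ge0,\ \|fv\|_q\le1\Big\}=\|v^{-1}\chi_B\|_{q'} .
\end{equation}
Since $M^{\gamma+}_\alpha f\ge|R^+(\gamma)|^{\alpha-1}\int_{R^+(\gamma)}f$ on $R^-(\gamma)$, it follows that $[(w,v)]_{A^+_{q,r,\alpha}(\gamma)}\le\W(\gamma)$.

In the other direction, let $A=[(w,v)]_{A^+_{q,r,\alpha}(\beta)}$. Suppose that $F_j\subset R_j^+(\beta)$ are pairwise disjoint sets with $\int_{F_j}f\ge\lambda|R_j^+(\beta)|^{1-\alpha}$. H\"older's inequality gives $\lambda\|w\chi_{R_j^-(\beta)}\|_r\le A\|fv\chi_{F_j}\|_q$. As $r\ge q$, we obtain
\begin{equation}\label{eq:sum}
\sum_jw^r(R_j^-(\beta))\le\Big(\frac A\lambda\Big)^r\|fv\|_q^r .
\end{equation}

\begin{lemma}\label{lem:link}
Let $z=(x,t)$ and $y=(x',s)$. There is a rectangle of sidelength $l$ with $z\in R^-(\gamma)$ and $y\in R^+(\gamma)$ if and only if
\[
|x-x'|_\infty<l\quad\text{and}\quad2\gamma l^p<s-t<2l^p .
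\]
Such an $l$ exists if and only if $s-t>2\gamma|x-x'|_\infty^p$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, center $R$ at $(z+y)/2$. For the last statement, take $l$ slightly smaller than $((s-t)/2\gamma)^{1/p}$ if $\gamma>0$, and take $l$ large if $\gamma=0$.
\end{proof}

\begin{lemma}\label{lem:centered}
If $0\le\gamma'<\min\{1,2^{p-2}(1+3\gamma)\}$, then $M^{\gamma+}_{\alpha,c}f\le CM^{\gamma'+}_\alpha f$. In particular, this holds for some $\gamma'>\gamma$.
\end{lemma}

\begin{proof}
By translation and parabolic dilation it suffices to consider the rectangle with $l(R)=1$ for which $R^-(\gamma)$ is centered at $0$. Each $(x',s)$ in the closure of $R^+(\gamma)$ satisfies $|x'|_\infty\le\frac12$ and $s\ge\frac{1+3\gamma}2>2\gamma'|x'|_\infty^p$. By Lemma~\ref{lem:link} and compactness, $R^+(\gamma)$ is covered by finitely many sets $R_i^+(\gamma')$ with $0\in R_i^-(\gamma')$.
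\end{proof}

For $\omega\in\{0,\frac13\}$, the intervals $2^k([0,1)+m+(-1)^k\omega)$, $k,m\in\Z$, form a dyadic grid on $\R$. Choose one of these two grids in each coordinate. A box of \emph{generation} $k$ is a product of $n$ spatial intervals of length $2^k$ and a time interval of length $2^{\lceil kp\rceil}$, taken from the chosen grids. This gives $2^{n+1}$ \emph{parabolic grids}. In each of them, two boxes are disjoint or nested, and a box of generation $k$ has $\rho$-diameter at most $2^{k+1}$. The next lemma is the usual one-third trick.

\begin{lemma}\label{lem:grid}
Every parabolic rectangle $R$ is contained in a box $P$ of one of these grids, with $|P|\le C(n,p)|R|$.
\end{lemma}

\begin{proof}
Endpoints of intervals of length $2^j$ in the two grids on $\R$ are at least $2^j/3$ apart. So an open interval of length at most $2^j/3$ lies in one of these intervals. Apply this in each coordinate, choosing the generation $k$ with $6l(R)\le2^k<12l(R)$.
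\end{proof}

\begin{lemma}\label{lem:lattice}
Let $0\le\beta<\gamma<1$. There are $\eta,C>0$ and a countable family $\mathcal R$ of parabolic rectangles with the following properties.
\begin{enumerate}
\item[(i)] For every $R$ there is $\widetilde R\in\mathcal R$ with $l(R)\le l(\widetilde R)\le4l(R)$ and
\[
\{y:\rho(y,R^\pm(\gamma))<\eta\,l(R)\}\subset\widetilde R^\pm(\beta).
\]
\item[(ii)] For every $l>0$, each point lies in at most $C$ members of $\mathcal R$ with sidelength in $[l,2l]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $1<\kappa\le2$ with $\beta\kappa^{2p}<\gamma$. Let $\mathcal R$ consist of the rectangles with sidelength $\kappa^k$ and center in $(\delta\kappa^k\Z)^n\times(\delta\kappa^k)^p\Z$, $k\in\Z$. Then (ii) holds for any fixed $\delta>0$.

Given $R$ with $l(R)=l$, choose $k$ with $\kappa l\le\kappa^k<\kappa^2l$, and let $R'$ be the concentric rectangle of sidelength $\kappa^k$. Then $R^\pm(\gamma)\subset (R')^\pm(\beta)$, with margins at least $(\kappa-1)l/2$ in space and $\min\{\kappa^p-1,\gamma-\beta\kappa^{2p}\}l^p$ in time. If $\delta$ is small, moving the center of $R'$ to a nearest lattice point preserves half of these margins.
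\end{proof}

\section{Weak-type estimates}\label{sec:weak}

We start with lag zero, where only the upper bound for $\W(0)$ remains to be proved.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Write $P_\tau=\{(x,t)\in P:t>\tau\}$ and $\mu(E)=\int_Ef$. For a parabolic grid $\mathcal P$ define
\[
M_{\mathcal P}f(x,t)=\sup_{(x,t)\in P\in\mathcal P}|P|^{\alpha-1}\mu(P_t).
\]
If $(x,t)\in R^-$ and $R\subset P$, then $R^+\subset P_t$. By Lemma~\ref{lem:grid}, $M^{0+}_\alpha f\le C\max_{\mathcal P}M_{\mathcal P}f$. We may therefore fix a grid $\mathcal P$ and a level $\lambda>0$.

Call $P\in\mathcal P$ \emph{heavy} if $\mu(P)>\lambda|P|^{1-\alpha}$. Heavy boxes have bounded size. For each of them choose, by continuity, a time $\tau(P)$ such that
\[
B_P:=P_{\tau(P)}\quad\text{satisfies}\quad\mu(B_P)=\tfrac\lambda2|P|^{1-\alpha}.
\]
We select boxes recursively, starting with the maximal heavy ones. If $P$ has been selected, we select as its \emph{children} the maximal boxes $P'\subsetneq P$ for which
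\begin{equation}\label{eq:child}
\mu(P'\cap B_P)>\lambda|P'|^{1-\alpha}.
\end{equation}
The children are heavy and pairwise disjoint. By \eqref{eq:child}, $\mu(B_{P'})<\frac12\mu(P'_{\tau(P)})$. Hence $\tau(P')>\tau(P)$, so that $B_{P'}\subset B_P$, and also $\sum_{P'}\mu(B_{P'})\le\frac12\mu(B_P)$. The set $F_P=B_P\setminus\bigcup_{P'}B_{P'}$ therefore satisfies
\[
\mu(F_P)\ge\tfrac\lambda4|P|^{1-\alpha}.
\]
Two distinct selected boxes are disjoint unless one is a descendant of the other. If $P''$ is a descendant of $P$, then $F_{P''}\subset B_{P'}$ for a child $P'$ of $P$. Thus the sets $F_P$ are pairwise disjoint.

Now let $M_{\mathcal P}f(x,t)>\lambda$. There is a box $U\ni(x,t)$ in $\mathcal P$ with $\mu(U_t)>\lambda|U|^{1-\alpha}$. Since $U$ is heavy, there is a smallest selected box $P\supset U$. We claim that
\[
\mu(U_{\tau(P)})\le\lambda|U|^{1-\alpha}.
\]
If $U=P$, this follows from the choice of $\tau(P)$. If $U\ne P$ and the claim failed, then $U$ would lie in a child of $P$, contrary to minimality. Comparing the two bounds gives $t<\tau(P)$.

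For a selected box $P$ of generation $k$, let $R_P$ be the rectangle of sidelength $2^{k+1}$ which has the spatial center of $P$ and time center $\tau(P)$. Then $P\subset R_P$, $F_P\subset R_P^+$ and $|R_P^+|\le2^d|P|$. We have shown that
\[
\{M_{\mathcal P}f>\lambda\}\subset\bigcup_PR_P^-\quad\text{and}\quad\int_{F_P}f\ge2^{-d-2}\lambda|R_P^+|^{1-\alpha}.
\]
The theorem follows from \eqref{eq:sum}.
\end{proof}

Next we prove the characterization for $q<r$, treating the weak and the strong type together.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $X$ be $L^r(w^r)$ or $L^{r,\infty}(w^r)$. In both cases, countable families of nonnegative functions satisfy
\begin{equation}\label{eq:max}
\big\|\sup_ig_i\big\|_X^r\le\sum_i\|g_i\|_X^r .
\end{equation}
For an open box $B$ put
\[
k_B(z)=\sup\{|R^+(\gamma)|^{\alpha-1}:B\subset R^+(\gamma),\ z\in R^-(\gamma)\},\qquad u(B)=\|v^{-1}\chi_B\|_{q'} .
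\]
Then $K_S=k_{S^+(\gamma)}$ and $\Gamma(S,l)=\{K_S>((1-\gamma)l^d)^{\alpha-1}\}$. So both assertions say that the norm of $M^{\gamma+}_\alpha$, as an operator into $X$, is comparable to
\[
A=\sup_Su(S^+(\gamma))\|K_S\|_X .
\]
The lower bound follows from \eqref{eq:dual}, since $M^{\gamma+}_\alpha f\ge k_B\int_Bf$.

\smallskip
\emph{Step 1: $u(B)\|k_B\|_X\le CA$ for every open box $B$.}
Let $L$ be the least sidelength of a rectangle $R$ with $B\subset R^+(\gamma)$. Cut $B$ into $2^n\lceil2^p\rceil$ congruent boxes, each of which fits in the upper part of a rectangle of sidelength $L/2$. Fix one such piece $B'$. Let $S_i$, $1\le i\le2^{n+1}$, be the rectangles of sidelength $L/2$ for which $S_i^+(\gamma)$ contains $B'$ and shares its $i$-th vertex.

If $(a,b)$ lies in an open interval $I$ and $b-a\le h\le|I|/2$, then $(a,a+h)$ or $(b-h,b)$ lies in $I$. Applying this in each coordinate, we see that every $R^+(\gamma)\supset B$ contains some $S_i^+(\gamma)$. Hence
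\[
u(B')k_B\le\max_iu(S_i^+(\gamma))K_{S_i}.
\]
Now use \eqref{eq:max} and sum over the pieces $B'$.

\smallskip
\emph{Step 2: a decomposition adapted to $f$.}
Normalize $f$ so that $d\nu=(fv)^q\,dx\,dt$ is a probability measure, and let $B_0$ be an open box containing the support of $f$. Repeated bisection of the $\nu$-measure in the first coordinate gives nested partitions of $B_0$ into $2^{h_1}$ boxes of equal measure, $h_1\ge0$. Treat each resulting box in the same way in the second coordinate, and continue through all $n+1$ coordinates. For every multi-index $h\in\Z_{\ge0}^{n+1}$ we get a family $\mathcal B_h$ of $2^{|h|}$ open boxes of $\nu$-measure $2^{-|h|}$.

Up to a $\nu$-null set, every open box $U$ is a union of boxes from these families, with at most $2^{n+1}$ taken from each $\mathcal B_h$. To see this, consider the first coordinate, and take the maximal intervals of the nested partitions that are contained in the corresponding side of $U$. There are at most two of each level. The part of that side which they miss lies, for every $h_1$, in two intervals of level $h_1$, and so is null. Now repeat the argument in the next coordinate inside each box obtained, and so on.

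Since $v>0$ a.e., $f$ has integral zero over $\nu$-null sets. H\"older's inequality gives
\[
\int_Uf\le2^{n+1}\sum_h2^{-|h|/q}\max\{u(B):B\in\mathcal B_h,\ B\subset U\}.
\]

\smallskip
\emph{Step 3: summation.}
Fix $\theta$ with $\frac1r<\theta<\frac1q$. Taking $U=R^+(\gamma)$ in the last estimate, we get
\[
M^{\gamma+}_\alpha f\le2^{n+1}\sum_h2^{-|h|/q}\max_{B\in\mathcal B_h}u(B)k_B
\le C\sup_h\max_{B\in\mathcal B_h}2^{-\theta|h|}u(B)k_B .
\]
By \eqref{eq:max} and Step 1, $\|M^{\gamma+}_\alpha f\|_X^r\le CA^r\sum_h2^{(1-\theta r)|h|}\le CA^r$.
\end{proof}

We can now treat positive lags. We first prove the two upper bounds in (a), and then construct the examples.

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
Write $A=[(w,v)]_{A^+_{q,r}(\beta)}$ and $D=d(1-\alpha)$.

\smallskip
\emph{The upper bound for $q<r$.}
Let $\kappa=\min\{2,(\gamma/\beta)^{1/p}\}$, with $\kappa=2$ if $\beta=0$. Then $\kappa-1\ge(\gamma-\beta)/p$. If $\kappa^{k-1}<l(R)\le\kappa^k$, the concentric rectangle $R'$ of sidelength $\kappa^k$ satisfies $R^\pm(\gamma)\subset(R')^\pm(\beta)$.

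Fix $S$ and $k$, and consider all rectangles $R'$ of sidelength $\kappa^k$ with $S^+(\gamma)\subset(R')^+(\beta)$. Their centers form a closed box, possibly degenerate or empty, whose sides are shorter than those of $(R')^-(\beta)$. So the union of the sets $(R')^-(\beta)$ is already attained by the at most $2^{n+1}$ rectangles centered at the vertices of this box. Applying the Muckenhoupt condition to each of them gives
\[
w^r(\Gamma(S,l))\,\|v^{-1}\chi_{S^+(\gamma)}\|_{q'}^r\le2^{n+1}A^r\sum_{\kappa^{k-1}<l}\kappa^{kDr}\le\frac{CA^rl^{Dr}}{\gamma-\beta},
\]
with $C$ independent of $\beta$. By Theorem~\ref{thm:char}, $\W(\gamma)\le C(\gamma-\beta)^{-1/r}A$.

\smallskip
\emph{The upper bound for $q=r$.}
Here $\alpha=0$. Let $\mathcal R$ be the family in Lemma~\ref{lem:lattice}. The set $\{M^{\gamma+}f>4^d\lambda/(1-\gamma)\}$ is covered by the sets $R^-(\beta)$ with
\begin{equation}\label{eq:good}
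R\in\mathcal R,\qquad\int_{R^+(\beta)}f>\lambda|R^+(\beta)| .
\end{equation}
It suffices to estimate $w^q(\bigcup_{j=1}^JR_j^-(\beta))$ for finitely many such rectangles. We may assume that no $R_j^-(\beta)$ is contained in another, and that $l(R_1)\le\dots\le l(R_J)$.

Let $H_j$ be the box concentric with $R_j^-(\beta)$ and with half its sidelengths. Its $\rho$-distance from the complement of $R_j^-(\beta)$ is at least $c\,l(R_j)$. If $H_i$ meets $H_j$ and $2l(R_i)<c\,l(R_j)$, then $R_i\subset R_j^-(\beta)$, which is excluded. So the boxes $H_j$ containing a given point have comparable sizes. By Lemma~\ref{lem:lattice}(ii), they have bounded overlap. If $i\le j$ and $R_i$ meets $R_j$, then $R_i$ lies in the $\rho$-ball of radius $3l(R_j)$ concentric with $R_j$. Hence there is a constant $\Lambda\ge1$ such that
\begin{equation}\label{eq:pack}
\sum_{i\le j,\ R_i\cap R_j\ne\emptyset}|R_i^+(\beta)|\le\Lambda|R_j^+(\beta)| .
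\end{equation}

We pass from this packing condition to disjoint sets by the bottom-up argument of Lerner and Nazarov~\cite{LN}. Suppose that for $i<j$ we have chosen disjoint sets $F_i\subset R_i^+(\beta)$ with $\int_{F_i}f=\lambda|R_i^+(\beta)|/\Lambda$. By \eqref{eq:good} and \eqref{eq:pack}, the integral of $f$ over $R_j^+(\beta)\setminus\bigcup_{i<j}F_i$ exceeds $\lambda|R_j^+(\beta)|/\Lambda$. Since $f\,dx\,dt$ has no atoms, we can choose $F_j$ inside this set. Now \eqref{eq:sum} gives the required estimate.

\smallskip
\emph{The lower bound.}
Let $0\le\beta\le\gamma$, and let $N\ge1$ be an integer such that
\begin{equation}\label{eq:N}
N=1\quad\text{or}\quad\gamma\le\beta(1+1/N)^p .
\end{equation}
For $1\le j\le N$ put
\[
l_j=1+\frac jN,\qquad z_j=\Big(-l_je_1,\ -2\gamma\Big(l_j+\frac1{2N}\Big)^p\Big).
\]
By Lemma~\ref{lem:link} there is a rectangle $R_j$, of sidelength slightly less than $l_j+\frac1{2N}$, with $z_j\in R_j^-(\gamma)$ and $0\in R_j^+(\gamma)$. Choose small disjoint balls $Z_j\subset R_j^-(\gamma)$ centered at $z_j$, and a small ball $Y\subset\bigcap_jR_j^+(\gamma)$ centered at $0$. Define
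\[
w_N=\sum_j|Z_j|^{-1/r}\chi_{Z_j},\qquad v_N^{-1}=|Y|^{-1/q'}\chi_Y,\qquad f_N=|Y|^{-1}\chi_Y .
\]
Then $\|f_Nv_N\|_q=1$ and $M^{\gamma+}_\alpha f_N\ge3^{-d}$ on every $Z_j$. So this pair has $\W(\gamma)\ge3^{-d}N^{1/r}$.

Suppose that $R^+(\beta)$ meets $Y$ and $R^-(\beta)$ meets $Z_j$. If the balls are small enough, Lemma~\ref{lem:link} gives
\[
l(R)>l_j-1/N\ge1,\qquad\beta\,l(R)^p<\gamma(l_j+1/N)^p .
\]
When $N>1$, \eqref{eq:N} then implies $l(R)<l_j+4/N$. So for a given $R$ this happens for at most five indices $j$, and
\begin{equation}\label{eq:five}
[(w_N,v_N)]_{A^+_{q,r}(\beta)}\le\frac5{1-\gamma}.
\end{equation}
If $\beta<\gamma$, the largest $N$ allowed by \eqref{eq:N} is at least $\gamma/(4(\gamma-\beta))$. This completes the proof of (a).

\smallskip
\emph{Proof of (b).}
If $\beta=\gamma$, every $N$ is allowed. We combine the examples in the same way as~\cite{Wa}. Multiplying $w_N$ and $v_N$ by the same constant changes neither $\W(\gamma)$ nor \eqref{eq:five}, so we may assume that $w_N\le1$. Translate the $N$-th example by $(N\Lambda e_1,0)$, with $\Lambda$ large, and set
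\[
w=\sum_Nw_N,\qquad v^{-1}=1+\sum_Nv_N^{-1}.
\]
Since $w\ge w_N$ and $v\le v_N$ for every $N$, we have $\W(\gamma)=\infty$.

As $w\le1$ and $1-\alpha=\frac1r+\frac1{q'}$, the term $1$ in $v^{-1}$ contributes at most $1$ to the Muckenhoupt constant. All the balls lie in a time slab of bounded height. So if $R^-(\gamma)$ and $R^+(\gamma)$ each meet one of the examples, then $2\gamma\,l(R)^p$ is bounded. For large $\Lambda$, such a rectangle meets only one example, and \eqref{eq:five} applies. Thus $(w,v)\in A^+_{q,r}(\gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FS}]
By definition, $[(w,M^{\beta-}w)]_{A^+_{1,1}(\beta)}\le1$. So the first inequality follows from Theorem~\ref{thm:zero} or Theorem~\ref{thm:lag}(a). For the second, apply the first to the right-hand side of
\[
\{M^{\gamma+}f>\lambda\}\subset\{M^{\gamma+}(f\chi_{\{|f|>\lambda/2\}})>\lambda/2\}
\]
and integrate against $q\lambda^{q-1}\,d\lambda$. Finally, take $q=r=1$ and $\beta=\gamma>0$ in the examples above. The proof of \eqref{eq:five} shows that $M^{\gamma-}w_N\le5/(1-\gamma)$ on $Y$, whereas $w_N(\{M^{\gamma+}f_N\ge3^{-d}\})=N$.
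\end{proof}

\section{Strong-type estimates}\label{sec:strong}

We prove the positive statements in Theorem~\ref{thm:sawyer} first, and then give the two counterexamples. As before, $D=d(1-\alpha)$.

\begin{proof}[Proof of Theorem~\ref{thm:sawyer}(a) and (b)]
Note that $\|\sigma\chi_Ev\|_q=\sigma(E)^{1/q}$ and $\|v^{-1}\chi_E\|_{q'}=\sigma(E)^{1/q'}$. Since $\sigma(S^+(\gamma))K_S\le M^{\gamma+}_\alpha(\sigma\chi_{S^+(\gamma)})$, part (b) follows from Theorem~\ref{thm:char}. For (a), write $A=[(w,v)]_{S^+_{q,r,\alpha}(\beta)}$.

\smallskip
\emph{The case $\beta=\gamma=0$, $q<r$.}
Fix $S$ with $\sigma(S^+)>0$. For $k\ge0$ let $S_k$ be the concentric rectangle of sidelength $2^kl(S)$. Put $E_0=S^-$ and $E_k=S_k^-\setminus S_{k-1}^-$. If $z\in R^-$ and $S^+\subset R^+$, then $z$ is earlier in time than the center of $S$ and lies within $\rho$-distance $2l(R)$ of it. Hence $K_S\le C\sum_k|S_k^+|^{\alpha-1}\chi_{E_k}$.

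For $m\ge0$ let $\mathcal K_m=\{k:2^m\le\sigma(S_k^+)/\sigma(S^+)<2^{m+1}\}$. If $k\le k'$ both belong to $\mathcal K_m$, then on $E_k$
\[
2^m\sigma(S^+)K_S\le C|S_k^+|^{\alpha-1}\sigma(S_k^+)\le CM^{0+}_\alpha(\sigma\chi_{S_{k'}^+}).
\]
Apply the testing condition to $S_{k'}$ and take the supremum over $k'\in\mathcal K_m$. This gives
\[
\sum_{k\in\mathcal K_m}\int_{E_k}K_S^rw^r\le CA^r\big(2^m\sigma(S^+)\big)^{-r/q'} .
\]
Summing over $m$, we get $\|wK_S\|_r\,\sigma(S^+)^{1/q'}\le CA$, and Theorem~\ref{thm:char} applies.

\smallskip
\emph{The case $\beta<\gamma$.}
Fix a parabolic grid, and let $\mathcal R$ and $\eta$ be as in Lemma~\ref{lem:lattice}. For a box $P$ of generation $k$, let $P^*=\{y:\rho(y,P)<2^k\}$. Call $R'\in\mathcal R$ a \emph{partner} of $P$ if $P^*\subset(R')^+(\beta)$ and $l(R')\le2^{k+5}/\eta$. By Lemma~\ref{lem:lattice}(ii), the number of partners of a box is bounded.

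Given $R$, choose $k$ with $\eta\,l(R)/8<2^k\le\eta\,l(R)/4$. Boundedly many boxes of generation $k$ meet $R^+(\gamma)$, and $\widetilde R$ is a partner of each of them. Also $R^-(\gamma)\subset\widetilde R^-(\beta)$. So $M^{\gamma+}_\alpha f$ is bounded by a constant times the maximum of boundedly many functions
\[
G=\sup_{P\in\mathcal Q}\Big(|P|^{\alpha-1}\int_Pf\Big)\chi_{R_P^-(\beta)},
\]
where $\mathcal Q$ is a subfamily of the grid and $R_P$ is a partner of $P$. Splitting further, we may assume that the generations in $\mathcal Q$ are congruent modulo an integer $m$ with $2^m>64/\eta$. Then
\begin{equation}\label{eq:nest}
P',P\in\mathcal Q,\ P'\subsetneq P\quad\Longrightarrow\quad R_{P'}\subset P^*\subset R_P^+(\beta).
\end{equation}

From here we follow the interpolation argument of~\cite{CM}. We may assume that $\mathcal Q$ is finite and that $\sigma(P)>0$ for $P\in\mathcal Q$. Choose disjoint sets $E_P\subset R_P^-(\beta)$ which cover $\{G>0\}$ and such that the supremum is attained at $P$ on $E_P$. Write $f=g\sigma$ and set
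\[
Tg(P)=\frac1{\sigma(R_P^+(\beta))}\int_P|g|\sigma,\qquad
\mu(P)=w^r(E_P)\big(|P|^{\alpha-1}\sigma(R_P^+(\beta))\big)^r .
\]
Then $\|wG\|_r=\|Tg\|_{\ell^r(\mu)}$, and $T:L^\infty(\sigma)\to\ell^\infty(\mu)$ has norm at most $1$. By \eqref{eq:nest} and the testing condition,
\[
\sum_{P'\subset P}\mu(P')\le C\int_{R_P}M^{\beta+}_\alpha(\sigma\chi_{R_P^+(\beta)})^rw^r\le CA^r\sigma(R_P^+(\beta))^{r/q}.
\]
The maximal boxes with $Tg(P)>\lambda$ are disjoint. Summing over them and using $r\ge q$, we get
\[
\mu(\{Tg>\lambda\})\le CA^r\big(\lambda^{-1}\|g\|_{L^1(\sigma)}\big)^{r/q}.
\]
The Marcinkiewicz interpolation theorem now gives $\|Tg\|_{\ell^r(\mu)}\le CA\|g\|_{L^q(\sigma)}=CA\|fv\|_q$.
\end{proof}

For part (c) we embed a finite two-dimensional Hardy operator in $M^{\gamma+}_\alpha$. It is known from~\cite{S85} that such operators require more than one testing condition. Wang~\cite{Wa} used a closely related finite model, with a different embedding, for the operator \eqref{eq:orthant}.

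\begin{proof}[Proof of Theorem~\ref{thm:sawyer}(c)]
Fix $K\ge1$ and $\varepsilon>0$. Let $j$ range over $\{1,\dots,2^K\}$, and let $I=\{a_I,\dots,b_I\}$ range over the dyadic blocks of this set, of sizes $\#I=1,2,\dots,2^K$. We will find disjoint balls $Z_j$, disjoint balls $Y_I$ and numbers $c_j>0$ with the following property. If $f\ge0$ is supported in $\bigcup_IY_I$ and $z\in Z_j$, then
\begin{equation}\label{eq:embed}
C^{-1}\sum_{I\ni j}\int_{Y_I}f\le c_j^{-1}M^{\gamma+}_\alpha f(z)\le C\sum_{I\ni j}\int_{Y_I}f+C\varepsilon\int f,
\end{equation}
with $C$ independent of $K$ and $\varepsilon$. When $\gamma>0$ we will have $c_j=1$.

Assume this for the moment, and define
\[
w^q=\sum_jc_j^{-q}\frac{\chi_{Z_j}}{|Z_j|},\qquad\sigma=\sum_I(\#I)^{1-q'}\frac{\chi_{Y_I}}{|Y_I|}.
\]
For $f=\sum_I|Y_I|^{-1}\chi_{Y_I}$ we have $\|fv\|_q^q=\sum_I\#I=(K+1)2^K$, and $M^{\gamma+}_\alpha f\ge C^{-1}(K+1)c_j$ on $Z_j$. Hence $\N(\gamma)\ge C^{-1}(K+1)^{1/q'}$. If all $c_j=1$, the same bound holds for $\W(\gamma)$.

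Now let $E$ be measurable and put $m_I=\sigma(E\cap Y_I)\le(\#I)^{1-q'}$. Fix $j$, let $I_0\subset\dots\subset I_K$ be the blocks containing $j$, and let $s_h=\sum_{i\ge h}m_{I_i}$. Then $s_h\le C2^{h(1-q')}$, that is, $s_h^{q-1}\le C2^{-h}$. Therefore
\[
s_0^q=\sum_h(s_h^q-s_{h+1}^q)\le q\sum_hm_{I_h}s_h^{q-1}\le C\sum_{I\ni j}\frac{m_I}{\#I}.
\]
The sum of the right-hand side over $j$ is $C\sigma(E)$. By \eqref{eq:embed},
\[
\|wM^{\gamma+}_\alpha(\sigma\chi_E)\|_q\le C\big(1+\varepsilon2^{K/q}\sigma(\R^{n+1})^{1/q'}\big)\sigma(E)^{1/q}.
\]
Since $\sigma(\R^{n+1})$ depends only on $K$ and $q$, the testing constant is bounded independently of $K$ once $\varepsilon$ is small. Dividing $w$ by this bound proves (c). It remains to construct the balls.

\smallskip
\emph{The case $\gamma=0$.}
Let $\delta=2^{-K-1}$, and choose $\Lambda\ge4$ with $\Lambda^{-D}\le\varepsilon$. Let $Z_j$ and $Y_I$ be the balls of radius $\delta/8$ centered at
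\[
(\Lambda^{2j}e_1,\ j\delta)\quad\text{and}\quad(\Lambda^{2a_I-1}e_1,\ (b_I+\tfrac12)\delta),
\]
and put $c_j=\Lambda^{-2jD}$. The rectangle with center $(0,(j+\frac14)\delta)$ and sidelength $4\Lambda^{2j}$ contains $Z_j$ in its lower part and every $Y_I$ with $I\ni j$ in its upper part. This gives the left inequality in \eqref{eq:embed}.

Conversely, suppose that $R^-$ meets $Z_j$ and $R^+$ meets $Y_I$. The time coordinates force $b_I\ge j$, and the spatial coordinates force $l(R)\ge\frac12\Lambda^{2j}$. If in addition $j\notin I$, then $a_I>j$ and $l(R)\ge\frac12\Lambda^{2j+1}$. This gives the right inequality.

\smallskip
\emph{The case $\gamma>0$, $p>1$.}
Let $\phi(\xi)=2\gamma\xi^p$ and let $\theta>0$ be small. If $\epsilon_1\dots\epsilon_K$ are the binary digits of $j-1$, most significant first, put $\xi_j=1+\sum_i\epsilon_i\theta^{3^i}$. These numbers increase with $j$ and are close to $1$. A block $I=\{a,\dots,b\}$ is obtained by fixing the first $i$ digits. If $j\notin I$, then $i\ge1$, $|\xi_j-\xi_a|\ge\frac12\theta^{3^i}$ and $\xi_b-\xi_a\le2\theta^{3^{i+1}}$. Thus $\xi_b-\xi_a\le16|\xi_j-\xi_a|^3$. Since $\phi''>0$, for small $\theta$ and $j\notin I$ we obtain
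\begin{equation}\label{eq:convex}
\phi(2\xi_j-\xi_b)+\phi(\xi_a)-2\phi(\xi_j)\ge c|\xi_j-\xi_a|^2-C|\xi_j-\xi_a|^3>0 .
\end{equation}

Define
\[
z_j=(-2\xi_je_1,-2\phi(\xi_j)),\qquad y_I=(-\xi_{b_I}e_1,-\phi(\xi_{a_I})),
\]
and let $R_j$ have center $(-\frac32\xi_je_1,-\frac32\phi(\xi_j))$ and sidelength $\xi_j$. The top of $R_j^-(\gamma)$ is at time $-2\phi(\xi_j)$, and the bottom of $R_j^+(\gamma)$ is at time $-\phi(\xi_j)$. So for all small $s>0$ we have $z_j+s(e_1,-1)\in R_j^-(\gamma)$, and $y_I+s(-e_1,1)\in R_j^+(\gamma)$ whenever $j\in I$. We can therefore choose balls $Z_j\subset R_j^-(\gamma)$ and $Y_I\subset\bigcap_{j\in I}R_j^+(\gamma)$ arbitrarily close to $z_j$ and $y_I$. This gives the left inequality in \eqref{eq:embed} with $c_j=1$.

Suppose that $R^-(\gamma)$ meets $Z_j$ and $R^+(\gamma)$ meets $Y_I$. If the balls are close enough to these points, Lemma~\ref{lem:link} and \eqref{eq:convex} force $j\in I$, and also $l(R)>\frac12$. This gives the right inequality.
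\end{proof}

\begin{remark}
In these examples $v=\infty$ outside the balls $Y_I$. To make $v$ finite, add $\varepsilon'e^{-|z|}$ to $\sigma$. This does not decrease $\N(\gamma)$ or $\W(\gamma)$. The weight $w$ is bounded with compact support, and $M^{\gamma+}_\alpha h\le M^{\gamma+}h+\|h\|_1$. So the unweighted maximal theorem shows that the testing constant increases by $O((\varepsilon')^{1/q'})$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Here $D=\frac d{q'}+\frac dr$, so that $a+\frac nr=D$ and $aq'>n$. Let $R$ have center $(x_0,t_0)$, spatial cube $Q$ and sidelength $l$. We must show that
\[
\|w\chi_{R^-}\|_r\|w^{-1}\chi_{R^+}\|_{q'}\le Cl^D .
\]
If $l\le1$, this holds because $w$ is comparable to a constant on $R$. Let $l>1$. Since
\[
\Big(\int_{-\infty}^{t_0}e^{rt}\,dt\Big)^{1/r}\Big(\int_{t_0}^\infty e^{-q't}\,dt\Big)^{1/q'}\le1,
\]
it suffices to bound $\|(1+|x|)^a\|_{L^r(Q)}\|(1+|x|)^{-a}\|_{L^{q'}(Q)}$. If $|x_0|\le\sqrt n\,l$, the first factor is at most $Cl^{a+n/r}=Cl^D$, and the second is bounded because $aq'>n$. Otherwise $1+|x|\approx|x_0|$ on $Q$, and the product is at most $Cl^{n/r+n/q'}\le Cl^D$. Hence $(w,w)\in A^+_{q,r}(0)$.

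Let $f=\chi_{(0,1)^{n+1}}$ and $-1<t<0$. The rectangle centered at the origin with sidelength $4(1+|x|)$ shows that $M^{0+}_\alpha f(x,t)\ge c(1+|x|)^{-D}$. Therefore
\[
\|wM^{0+}_\alpha f\|_r^r\ge c\int_{\R^n}(1+|x|)^{(a-D)r}\,dx=c\int_{\R^n}(1+|x|)^{-n}\,dx=\infty .
\]
For large rectangles $R$ centered at the origin, $\sigma\chi_{R^+}\ge cf$ and $\sigma(R^+)\le\sigma(\R^n\times(0,\infty))<\infty$. Letting $l(R)\to\infty$, we see that the testing condition fails.

When $n=p=1$ and $q=r$, the condition of~\cite{FMO} involves pairs of squares $z-[0,h]^2$ and $z+[0,h]^2$. Up to null sets these lie in $R^-$ and $R^+$, where $R$ has center $z$ and sidelength $2h$, so that condition holds. The same lower bound for the maximal function of $f$ holds for \eqref{eq:orthant} when $x<0$, and so this operator is also unbounded.
\end{proof}

\end{document}
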